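\documentclass[fleqn,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\fR}{\mathfrak R}

\begin{document}
\title{\textbf{Spin Equations with Self-Consistent Sources:\\ Classification and a Finite Test of Integrability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the integrable extensions of the Heisenberg ferromagnet equation by a source with $N$ real components and an arbitrary nonlinear coupling without derivatives. One conservation law of sufficiently high order, whatever its density, forces the system to be the Landau--Lifshitz equation, in general fully anisotropic, with sources that are squared eigenfunctions of Sklyanin's operator or their degenerations. The Lax representation is given. For the standard Landau--Lifshitz densities, order $\lfloor N/3\rfloor+7$ is sufficient and order $\lfloor N/3\rfloor$ is not. The known Heisenberg equations with sources and with potentials are isotropic special cases.
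\end{abstract}

\tableofcontents

\section{Introduction}

Soliton equations with self-consistent sources go back to Mel'nikov \cite{Mel}. They couple a nonlinear wave to other waves that it scatters, as happens for example in plasmas \cite{CLL}. Myrzakulov \cite{Myr} constructed the Heisenberg ferromagnet equation with self-consistent sources (HFESCS), gave its Lax representation (LR), and related it to the M-XCIX equation with a self-consistent potential \cite{MMNYL}. He also pointed out that a soliton equation has more than one version with sources. This raises the question of finding all of them.

Several related results are known. An anisotropic equation with a self-consistent magnetic field is proposed in \cite[Sec.~8]{MNYM}, where its isotropic case is noted to be integrable. Source terms are closely related to negative flows \cite{Adler,Kol} and to Kupershmidt deformations \cite{Kup}. The first negative flow of the Landau--Lifshitz equation (LLE) is Cherednik's anisotropic chiral field \cite{Cher,Skr}, recently studied as a generating system for the hierarchy \cite{NZZ}. Integrable deformations of the Heisenberg model without sources were studied by Mikhailov and Shabat \cite{MS}.

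Here we consider all systems
\begin{equation}\label{sys}
S_t=S\times S_{xx}+F(S,w),\qquad w_x=G(S,w).
\end{equation}
The spin $S$ lies on the unit sphere $\mathbb S^2\subset\RR^3$, and the source $w$ lies in a convex open set $M\subset\RR^N$. The functions $F$ and $G$ are arbitrary smooth functions on $\mathbb S^2\times M$ with $F\cdot S=0$. Complex sources are included through their real and imaginary parts. Theorem~\ref{T1} lists all systems (\ref{sys}) that have a conservation law of high order. It assumes no Lax operator, no particular densities and no genericity. Theorem~\ref{T2} shows that, for the standard densities, the order that decides integrability is $N/3$ up to a bounded error.

The LR of the listed systems is a short calculation with the known elliptic Lie algebra \cite{Skl,Holod,RM}, and its source part is essentially the negative flow of \cite{Cher,Skr,NZZ}. The new results are the converse and the finite test. We borrow the use of conservation laws as a criterion from \cite{MS}, the trace identity from \cite{Tu}, and variable spectral parameters from \cite{BZM}. The symbolic method, and the idea that one higher symmetry can imply all the others, are as in \cite{SW}.

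Sec.~2 recalls the background. Sec.~3 presents the equations, the theorems and the LR. Sec.~4 treats general nonlinear sources, and Sec.~5 proves the finite test and completes both proofs. Sec.~6 relates sources to potentials, and Sec.~7 concludes.

\section{Brief review of spin equations and their conservation laws}

\subsection{The Heisenberg ferromagnet equation with sources}

The Heisenberg ferromagnet equation (HFE) is $S_t=S\times S_{xx}$. In vector form, after the change $t\to-t$, the M-XCIX equation reads
\begin{equation}\label{xcix}
S_t=S\times(S_{xx}+2a^{-1}W),\qquad W_x=-2a\,S\times W .
\end{equation}
The HFESCS of \cite{Myr} is obtained when $W$ is a squared eigenfunction. Its version with several sources has a sum of such terms with constants $a_j$.

\subsection{The Landau--Lifshitz equation}

The LLE is $S_t=S\times(S_{xx}+JS)$, where $J$ is a constant symmetric matrix, which we may take traceless. In the proofs we replace $J$ by a formal series $J(\lambda)=J_0+J_1\lambda^{-1}+\cdots$ of such matrices. Put
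\[
Z=(\lambda^2-J(\lambda))^{1/2}=\lambda+O(\lambda^{-1}),\qquad \hat Z=(\det Z)Z^{-1},\qquad \zeta=\lambda^2 .
\]
A matrix always acts on the adjacent vector before a cross product is taken. For vectors $a,b$,
\begin{equation}\label{cross}
\begin{gathered}
Za\times Zb=\hat Z(a\times b),\qquad Za\times\hat Zb=Z(Z^2a\times b),\\
\hat Za\times\hat Zb=\hat ZZ^2(a\times b).
\end{gathered}
\end{equation}
Hence $U=ZS$ and $V_0=Z(S\times S_x)-\hat ZS$ satisfy
\begin{equation}\label{skl}
V_{0x}-U\times V_0=Z\big(S\times(S_{xx}+J(\lambda)S)\big).
\end{equation}
For $J(\lambda)=J$ this is Sklyanin's LR \cite{Skl}.

\subsection{Conservation laws}

Let $\cA$ be the algebra of polynomials in $S_x,S_{xx},\dots$ with coefficients smooth on $\mathbb S^2\times M$. The \emph{weight} of a monomial is its total number of $x$-derivatives. Let $\cA_m$ consist of the elements of weight at most $m$, and let $\omega^{[m]}$ be the part of $\omega$ of weight $m$. An element is \emph{local} if it does not depend on $w$.

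The total $x$-derivative is $D=D_0+G_S$. Here $D_0$ differentiates only $S$, and $G_S=G(S,w)\cdot\partial_w$. The operator $D_0$ raises weight by one and is injective in positive weight, while $G_S$ preserves weight. Writing $\oint$ for the integral over an arbitrary closed curve $S(x)$ with $w$ frozen, we obtain
\begin{equation}\label{top}
\omega\in\cA_m\cap(D\cA+\cA_2),\quad m\ge3\quad\Longrightarrow\quad \oint\omega^{[m]}=0 .
\end{equation}
Conversely, a local $h$ of pure weight $m\ge2$ with $\oint h=0$ lies in $D_0\cA$. This standard fact follows by varying $h$ along $\delta S=xS_x$, which expresses $(m-1)h$ as a total derivative.

A \emph{conservation law} of (\ref{sys}) is an identity
\[
D_t\rho=D(\sigma+\alpha\cdot w_t),\qquad \rho,\sigma,\alpha_1,\dots,\alpha_N\in\cA,
\]
that holds by virtue of (\ref{sys}), with $w_t$ as a free variable. Its \emph{order} is the least weight of $\rho+D\beta$, $\beta\in\cA$.

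\begin{lemma}\label{L1}
A conservation law of order $n\ge3$ gives a local $\rho^0\in\cA_n$ such that $(\rho^0)^{[n]}\notin D_0\cA$ and $D_t\rho^0\in D\cA+\cA_2$. If $\rho\in\cA_n$ is local, we can take $\rho^0=\rho$.
\end{lemma}

\begin{proof}
Take $\rho\in\cA_n$. The coefficient of $w_t$ gives $\partial_w\rho=D\alpha+(\partial_wG)^T\alpha$. Suppose that the highest part of $\rho$ depending on $w$ has weight $m\ge1$. Then $\alpha$ has weight $m-1$ and $\partial_w\rho^{[m]}=D_0\alpha^{[m-1]}$. Integration along segments in $M$ shows that $\rho^{[m]}$ is local up to some $D_0\beta$. Replace $\rho$ by $\rho-D\beta$, which changes the flux by $D_t\beta$, and repeat.

We end with $\rho=\rho^0+\rho'(S,w)$ and $\alpha$ of weight zero. The remaining terms of the identity say that $D_t\rho^0-D\sigma$ is linear in $S_t$ with coefficients in $\cA_0$, so it lies in $\cA_2$. The minimality of $n$ gives $(\rho^0)^{[n]}\notin D_0\cA$.
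\end{proof}

We now recall the standard densities. There is a unique series $\Gamma=S+\Gamma_1\lambda^{-1}+\cdots$ with local coefficients such that
\[
D\Gamma=U\times\Gamma,\qquad \Gamma\cdot\Gamma=1 .
\]
At each order the first equation fixes the tangential part of $\Gamma_m$, and the second fixes the normal part and ensures solvability at the next order. We have $\Gamma_m\in\cA_m$. The top parts $v_m=\Gamma_m^{[m]}$ are the coefficients for $J(\lambda)=0$, and $D_0v_m=S\times v_{m+1}$. Define the densities by
\[
U_\lambda\cdot\Gamma=\sum_{j\ge0}\rho_j\lambda^{-j}.
\]
Then $\rho_j^{[j]}=S\cdot v_j$, and $\rho_2=\frac12(S\cdot JS-|S_x|^2)$ for the LLE. By scaling, the terms of $\rho_j$ that contain $J_k$ have weight at most $j-k-2$. For every variation $\delta$, differentiating the equation for $\Gamma$ gives the trace identity
\begin{equation}\label{trace}
\delta(U_\lambda\cdot\Gamma)=\partial_\lambda(\delta U\cdot\Gamma)-D\big[\Gamma\cdot(\delta\Gamma\times\Gamma_\lambda)\big].
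\end{equation}
In particular $\delta\oint S\cdot v_j=(1-j)\oint v_j\cdot\delta S$, so $\rho_j^{[j]}\notin D_0\cA$ for $j\ge2$.

\subsection{The elliptic Lie algebra}

Let $J(\lambda)=J$ be constant. By (\ref{cross}), the series $Za(\zeta)+\hat Zb(\zeta)$ with polynomial vectors $a,b$ form a Lie algebra $\fR$ under the cross product. Their leading terms are all the $\lambda^ia$ with $i\ge1$. Hence $\fR$ is generated by the elements $Za$, $a\in\RR^3$, and
\[
\RR^3((\lambda^{-1}))=\fR\oplus\RR^3[[\lambda^{-1}]].
\]
Let $\Pi$ be the projection onto the second summand.

Let $\langle\xi,\eta\rangle$ be the coefficient of $\lambda^{-1}$ in $\lambda\,\xi\cdot\eta/\det Z$. This form is invariant. Series with leading terms $\lambda^ia$ and $\lambda^jb$ pair to zero if $i+j<1$, and to $a\cdot b$ if $i+j=1$. For $\xi,\eta\in\fR$, the series $\lambda\,\xi\cdot\eta/\det Z$ is an even series plus a polynomial. Therefore $\fR^\perp=\fR$.

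\section{Integrable Landau--Lifshitz equation with self-consistent sources}

\subsection{The equation}

The LLE with self-consistent sources (LLESCS) is
\begin{subequations}\label{lles}
\begin{align}
&S_t=S\times(S_{xx}+JS+P_0),\\
&P_{k,x}=S\times Q_k,\qquad Q_{k,x}=S\times P_{k+1}-JS\times P_k,\qquad k\ge0 .
\end{align}
\end{subequations}
Any monic polynomial $p(\zeta)=\sum_{i=0}^dp_i\zeta^i$ closes this chain through
\begin{equation}\label{rec}
\sum_ip_iP_{k+i}=\sum_ip_iQ_{k+i}=0,\qquad k\ge0 .
\end{equation}
The result is a system (\ref{sys}) with $w=(P_k,Q_k)_{k<d}$. The simplest case, $p=\zeta-\zeta_0$, is
\begin{equation}\label{one}
S_t=S\times(S_{xx}+JS+P),\qquad P_x=S\times Q,\qquad Q_x=(\zeta_0-J)S\times P .
\end{equation}

\begin{theorem}\label{T1}
For every $N$ there is an integer $n_0(N)$ such that the following properties of a system (\ref{sys}) are equivalent.
\begin{itemize}
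\item[(i)] It has a conservation law of order at least $n_0(N)$.
\item[(ii)] It has conservation laws of all orders $n\ge2$.
\item[(iii)] There are a constant traceless symmetric $J$ and smooth maps $P_k,Q_k:M\to\RR^3$ such that $F=S\times(JS+P_0)$ and (\ref{lles}b) holds identically by virtue of $w_x=G$.
\end{itemize}
In this case every solution on an $x$-interval satisfies (\ref{rec}) at each time, with a real $p$ that is independent of $x$ and has degree at most $N/2+1$. The system has the LR (\ref{lax}).
\end{theorem}

\begin{theorem}\label{T2}
Let $\rho_j$ be the densities of the LLE with anisotropy $J$. Suppose that one combination $\sum_{j=2}^nc_j\rho_j$ with constant coefficients, $c_n\ne0$ and
\[
n\ge\lfloor N/3\rfloor+7,
\]
is a conserved density of (\ref{sys}). Then (iii) holds with this $J$. On the other hand, for every $J$ and $N\ge6$ there is a system (\ref{sys}) that conserves $\rho_2,\dots,\rho_{\lfloor N/3\rfloor}$ and does not satisfy (iii).
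\end{theorem}

\subsection{The Lax representation}

Consider any system (\ref{sys}), any $J(\lambda)$, and any series $\cW=\sum_{j\ge0}W_j(w)\lambda^{-j}$. Put $V=V_0-\cW$. By (\ref{skl}),
\begin{equation}\label{res}
R:=U_t-DV+U\times V=Z\big(F-S\times J(\lambda)S\big)+D\cW-U\times\cW .
\end{equation}
The coefficients of $R$ depend only on $(S,w)$. Since $U_t\cdot\Gamma=D(V\cdot\Gamma)+R\cdot\Gamma$, formula (\ref{trace}) gives
\begin{equation}\label{drho}
D_t\rho_j-(1-j)\,[R\cdot\Gamma]_{1-j}\in D\cA ,
\end{equation}
where $[\,\cdot\,]_i$ denotes the coefficient of $\lambda^i$.

Now let $J(\lambda)=J$. Every $\cW$ has a unique expansion
\begin{equation}\label{WPQ}
\cW=\sum_{k\ge0}\zeta^{-k-1}(\hat ZP_k+ZQ_k),\qquad P_0=W_0 .
\end{equation}
By (\ref{cross}),
\begin{align*}
R={}&Z\big(F-S\times(JS+P_0)\big)\\
&+\sum_k\zeta^{-k-1}\big[\hat Z(DP_k-S\times Q_k)+Z(DQ_k-S\times P_{k+1}+JS\times P_k)\big].
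\end{align*}
So (iii) is equivalent to $R=0$ for some $\cW$. By (\ref{drho}), (iii) implies (ii). With the Pauli matrices $\boldsymbol\sigma$, the equation $R=0$ is the compatibility condition of
\begin{equation}\label{lax}
\Phi_x=-\tfrac i2(U\cdot\boldsymbol\sigma)\Phi,\qquad
\Phi_t=-\tfrac i2\big((V_0-\cW)\cdot\boldsymbol\sigma\big)\Phi .
\end{equation}

Rotate so that $J={\rm diag}(\mu_1,\mu_2,\mu_3)$ and $Z={\rm diag}(z_1,z_2,z_3)$. Condition (\ref{rec}) says that $p(\zeta)\cW\in\fR$. The pair (\ref{lax}) is then rational on the curve $z_\alpha^2=\zeta-\mu_\alpha$, which is elliptic when the $\mu_\alpha$ are distinct. For (\ref{one}) we have $\cW=(\hat ZP+ZQ)/(\zeta-\zeta_0)$.

\subsection{Closure of the chain}\label{closure}

We show that (iii) implies (\ref{rec}). Equation (\ref{lles}b) reads $G_S\cW=\Pi(ZS\times\cW)$. Suppose that vector fields $X,X'$ on $M$ satisfy $X\cW=\Pi(\xi\times\cW)$ and $X'\cW=\Pi(\xi'\times\cW)$ with $\xi,\xi'\in\fR$. By the Jacobi identity,
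\[
[X',X]\cW=\Pi\big((\xi\times\xi')\times\cW\big).
\]
So every $\xi\in\fR$ has such a field, and at each $w$ the skew form $\langle\cW,\xi\times\eta\rangle$ on $\fR$ has rank at most $N$.

Multiplication by $\zeta$ is self-adjoint for this form, so its cyclic subspaces are isotropic. Its minimal polynomial $p_1$ on the quotient by the kernel therefore has degree at most $N/2$, and $p_1\cW$ is orthogonal to $\fR\times\fR$. By (\ref{cross}), the span of $\fR\times\fR$ contains $p_2\fR$. Here $p_2=1$ if the $\mu_\alpha$ are distinct, and $p_2=\zeta-\mu$ if $\mu$ is a repeated eigenvalue. Hence $p_1p_2\cW\in\fR^\perp=\fR$.

Along a solution, let $p$ be the monic polynomial of least degree with $\Pi(p\cW)=0$. The set of $x$ where this degree is largest is open, and $p$ is smooth there. Differentiation gives $\Pi((\partial_xp)\cW)=0$, so $p$ is constant on each component $I$ of that set. On the closure of $I$, the series $\cW$ solves a linear ODE in the finite-dimensional space $\{\Pi(p\cW)=0\}$. This ODE preserves the corresponding subspace for each divisor of $p$. The degree therefore cannot drop at an end of $I$, and $I$ is the whole interval.

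\section{General nonlinear sources}

\subsection{Perturbations of the HFE}

For a local $h$, let $\dot h$ be its time derivative along the HFE.

\begin{lemma}\label{L2}
Let $Y:\mathbb S^2\to\RR^3$ be smooth, and let $h$ be local and of pure weight.
\begin{itemize}
\item[(a)] If $m\ge4$ and $\oint Y\cdot v_m=0$, then $Y=S\times W$ with a constant $W$.
\item[(b)] If $m\ge6$, $h$ has weight $m-2$, and $\oint Y\cdot v_m=\oint\dot h$, then $Y=S\times(J'S+W)$ with constant $W$ and constant traceless symmetric $J'$.
\item[(c)] If $h$ has weight $m\ge2$ and $\oint\dot h=0$, then $h\in\RR\,S\cdot v_m+D_0\cA$.
\end{itemize}
\end{lemma}

\begin{proof}
Near $e_3$ use the coordinate $u=S_1+iS_2$. The HFE is $u_t=iu_{xx}+\cdots$. For $m\ge1$ we have $(e_1+ie_2)\cdot v_m=(-i\partial_x)^mu+\cdots$ and $e_3\cdot v_m=O(u^2)$.

A functional $\oint h$ expands in terms of type $(p,q)$, of degree $p$ in $u$ and $q$ in $\bar u$. Such a term is determined by its symbol. This is a polynomial in the frequencies $\theta_1,\dots,\theta_p$ and $\theta'_1,\dots,\theta'_q$, symmetric in each group and restricted to the hyperplane $\Omega_1=0$, where
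\[
\Omega_m=\sum\theta_j^m-\sum\theta_j'^{\,m}.
\]
In positive weight the terms with $p+q\le1$ vanish. Differentiation along the HFE multiplies the symbols of lowest degree by $-i\Omega_2$. For $p+q\ge2$, the polynomial $\Omega_2$ vanishes on the hyperplane only in type $(1,1)$.

(c) The components of $h$ of fixed spin under $SO(3)$ are conserved and have analytic coefficients. A nonzero analytic functional has a nonzero expansion at $e_3$, since otherwise its gradient would vanish identically. If it is conserved, its lowest term has type $(1,1)$ and symbol $c\theta^m$. So the analytic conserved functionals of weight $m$ form a space of dimension at most one. It is spanned by the invariant functional $\oint S\cdot v_m$, which proves (c).

(a), (b) Let $\mathcal Y$ be the space of all $Y$ satisfying the hypothesis, for some $h$ in case (b). It is stable under rotations and under projection to a fixed spin. So it suffices to find its irreducible subspaces. One of spin $s$ consists of the fields
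\[
Y=\alpha\nabla\phi+\beta\phi S+\gamma S\times\nabla\phi ,
\]
where $\alpha,\beta,\gamma$ are fixed reals, $\nabla$ is the spherical gradient, and $\phi$ runs over the spherical harmonics of degree $s$. We complexify when convenient.

The space $\mathcal Y$ contains $S\times W$, since $(S\times W)\cdot v_m=-D_0(W\cdot v_{m-1})$. In case (b) it also contains $S\times J'S$, by the weight $m$ part of the conservation law $\rho_m$ of the LLE. We exclude everything else by three tests.

\emph{Circles.} Take $S_x=e_3\times S$ and $S_3=c$. The HFE only translates this curve in $x$, so $\oint\dot h=0$. On it $\Gamma=(\lambda S-e_3)/|\lambda S-e_3|$ for $J(\lambda)=0$. Hence $v_m=L_m(c)S-L_{m-1}(c)e_3$, where the $L_m$ are the Legendre polynomials. Take $\phi=L_s(S_3)$ and use $(1-c^2)L'_{m-1}=m(cL_{m-1}-L_m)$. The hypothesis becomes
\[
\beta L_sL'_{m-1}+m\alpha L'_sL_{m-1}=0 .
\]
For $s=0$ this gives $\beta=0$. For $s\ge1$, since the zeros are simple, either $\alpha=\beta=0$, or $s=m-1$ and $\beta=-m\alpha$.

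\emph{Highest weight.} Take $\phi=u^s$. The lowest term of $\oint Y\cdot v_m$ has type $(s,0)$ and symbol $(\alpha-i\gamma)\Omega_m$. In case (a), evaluate it at $(1,\dots,1,1-s)$. This gives $\alpha=\gamma=0$ for $s\ge3$.

In case (b), average over rotations about $e_3$ so that $h$ has only terms with $p-q=s$. Then $(\alpha-i\gamma)\Omega_m$ must vanish at all complex points with $\Omega_1=\Omega_2=0$. For $s\ge4$, take the four roots of $\theta^4-\theta-1$ and put the other frequencies equal to zero. Then $\Omega_1=\Omega_2=\Omega_5=0$, $\Omega_3=3$, $\Omega_4=4$ and $\Omega_j=\Omega_{j-3}+\Omega_{j-4}$ for $j\ge5$. So $\Omega_m>0$ for $m\ge6$, and $\alpha=\gamma=0$ for $s\ge4$.

In both cases the exception $s=m-1$ is now excluded. It remains to exclude $S\times\nabla\phi$ with $s=2$ in case (a), and with $s=3$ in case (b).

\emph{Quartic terms.} If $\chi=u^p\bar u^q+\cdots$, the lowest symbol of $\oint(S\times\nabla\chi)\cdot v_m$ is $-i\Omega_m$, of type $(p,q)$. In case (a), the presence of spin 2 would allow $\chi=4(1-S_3)^2=u^2\bar u^2+\cdots$. But $\Omega_m(0,2;1,1)=2^m-2\ne0$.

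In case (b), the presence of spin 3 would allow $\chi=2(1-S_3)u^2=u^3\bar u+\cdots$. Take $h$ with $p-q=2$. Its term of type $(2,0)$ must vanish, so $\Omega_m$ must be a multiple of $\Omega_2$ in type $(3,1)$. At the point $(2,2,-1;3)$ we have $\Omega_1=\Omega_2=0$, while $\Omega_m=2^{m+1}+(-1)^m-3^m\ne0$.
\end{proof}

\subsection{Approximate Lax representations}

An \emph{approximate LR of length $k$} is a choice of $J_j$ and $W_j(w)$, $j<k$, such that
\begin{equation}\label{app}
R=Y(S,w)\lambda^{1-k}+O(\lambda^{-k}).
\end{equation}
Adding $J_k\lambda^{-k}$ to $J(\lambda)$ and $W_k\lambda^{-k}$ to $\cW$ changes $Y$ by $-S\times(J_kS+W_k)$. So an approximate LR extends by one step exactly when $Y=S\times(J_kS+W_k)$, and the extension is unique.

\begin{proposition}\label{P1}
A conservation law of order $n\ge6$ gives an approximate LR of length $n-5$. If its density is a combination of LLE densities as in Theorem~\ref{T2}, it gives one of length $n-3$ with $J(\lambda)=J$.
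\end{proposition}

\begin{proof}
Take $\rho^0$ from Lemma~\ref{L1}. We construct inductively an approximate LR of length $k$ and a decomposition, modulo $D\cA$,
\[
\rho^0=\sum_{j=2}^nc_j\rho_j+h,\qquad c_n\ne0,\qquad h\in\cA_{m-2}\ \text{local},\qquad m=n-k .
\]
Here the $\rho_j$ are formed with the current $J(\lambda)$. For $k=0$ take $J(\lambda)=0$ and $\cW=0$. Apply (\ref{top}) in weights $n+2$ and $n+1$, each time with Lemma~\ref{L2}(c). This gives the decomposition.

For the inductive step, (\ref{drho}), (\ref{app}) and (\ref{top}) give
\begin{equation}\label{key}
(n-1)c_n\oint Y(S,w)\cdot v_m=\oint\dot g,\qquad g=h^{[m-2]},
\end{equation}
for every fixed $w$. Let $m\ge6$. Apply Lemma~\ref{L2}(b) at one value of $w$, and Lemma~\ref{L2}(a) to the difference at two values. We get $Y=S\times(J_kS+W_k(w))$ with a constant $J_k$, so the LR extends.

The extension changes the $\rho_j$ by local terms of weight at most $m-2$, which we absorb into $h$. Now (\ref{key}) holds with $Y=0$. By Lemma~\ref{L2}(c), a change of $c_{m-2}$ and a total derivative bring $h$ into $\cA_{m-3}$. This completes the step.

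For the second statement keep $J(\lambda)=J$ and $h=0$ throughout. Only Lemma~\ref{L2}(a) is needed, and it applies as long as $m\ge4$.
\end{proof}

From now on put
\[
r=\lfloor N/3\rfloor+1 .
\]
Given an approximate LR of length $k$, let $I_j\subset\RR^3$ be the image under $dW_j$ of the common kernel of $dW_0,\dots,dW_{j-1}$. Let $M_*$ be the open dense set where all the maps $(W_0,\dots,W_j)$, $j<k$, have locally constant rank.

\begin{lemma}\label{L3}
On $M_*$ we have $I_j=0$ for $r\le j<k$.
\end{lemma}

\begin{proof}
For $j\le k-2$, equation (\ref{app}) gives
\begin{equation}\label{tri}
G_SW_j=S\times W_{j+1}+(\text{a function of }S,W_0,\dots,W_{j-1}).
\end{equation}
Let a vector field $X$ annihilate $W_0,\dots,W_j$. Then $[X,G_S]$ annihilates $W_0,\dots,W_{j-1}$ and sends $W_j$ to $S\times XW_{j+1}$. Hence $S\times I_{j+1}\subset I_j$ for all $S$. If $I_j\ne0$ and $j\ge1$, then $\dim I_{j-1}\ge2$ and all earlier spaces have dimension 3. Thus $N\ge\sum_i\dim I_i\ge3j$, so $j<r$.
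\end{proof}

\subsection{The anisotropy is constant}

\begin{proposition}\label{P2}
There is $k_0(N)>r$ such that every approximate LR of length $k\ge k_0(N)$ has $J_j=0$ for $1\le j<k$.
\end{proposition}

\begin{proof}
Put $\Delta=J(\lambda)-J_0$ and $t_S=Z(S\times\Delta S)$. For a series $c=c_0+c_1\lambda^{-1}+\cdots$ put $H_ac=Za\times c-Z(a\times c_0)$. Then (\ref{app}) gives
\[
G_S\cW=H_S\cW+t_S+O(\lambda^{1-k}).
\]
Here $H_S$ is odd in $S$ and $t_S$ is even. So, to this order, $\frac12(G_S-G_{-S})$ sends $\cW$ to $H_S\cW$, and $\frac12(G_S+G_{-S})$ sends it to the constant series $t_S$. Taking commutators, we see that each series
\begin{equation}\label{words}
H_{a_1}\cdots H_{a_\nu}t_S,\qquad \nu\ge0,\quad a_i,S\in\mathbb S^2,
\end{equation}
is the derivative of $\cW$ along a vector field on $M$, up to $O(\lambda^{1-k+\nu})$. Hence any given minor of size $N+1$ formed from the coefficients of these series vanishes when $k$ is large enough.

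\emph{Claim.} Let the $J_j$ have entries in a field $\Bbbk\supset\RR$. If the series (\ref{words}) span a finite-dimensional space $\mathcal C$ over $\Bbbk$, then $\Delta=0$.

Put $\mathcal E=Z^{-1}\mathcal C$ and $K=Z^{-1}\hat Z$. The cofactor matrix of $K$ is $Z^2$. By (\ref{cross}),
\begin{equation}\label{KE}
S\times\Delta S\in\mathcal E,\qquad K(a\times q)\in\mathcal E+\Bbbk^3\quad(a\in\Bbbk^3,\ q\in\mathcal E).
\end{equation}
Suppose $\Delta\ne0$. A nonzero entry of $\Delta$ is transcendental over $\Bbbk$. So some valuation ring $\cO$ of the field $\Bbbk((\lambda^{-1}))$ contains $\Bbbk$ but not this entry \cite[Thm.~10.2]{Mat}. Write the valuation as $|\cdot|$, with $\cO=\{|\cdot|\le1\}$.

Let $\Lambda$ be the $\cO$-span of $\mathcal E$. It is finitely generated. So $\cO^3$ has a basis $f_1,f_2,f_3$ of determinant one such that $\Lambda=\sum m_if_i\cO$ and $|m_1|\ge|m_2|\ge|m_3|$.

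Divide $\Delta$ by its largest entry and pass to the residue field. This gives a nonzero traceless matrix $\bar\Delta$. The vectors $S\times\bar\Delta S$ span at least a plane. Indeed, suppose $S\times\bar\Delta S=\kappa(S)b$ with $b\ne0$. Then $\kappa(S)\,b\cdot S=0$, so the quadratic form $\kappa$ vanishes and $\bar\Delta$ is scalar, which is false. It follows from (\ref{KE}) that $|m_2|>1$.

Let $f^1=f_2\times f_3$, $f^2=f_3\times f_1$, $f^3=f_1\times f_2$. By (\ref{KE}), $K$ maps $m_2f^1$, $m_1f^2$ and $m_1f^3$ into
\[
\Lambda+\cO^3\subset m_1f_1\cO+m_2f_2\cO+m_2f_3\cO .
\]
So the entries $K^{ij}=f^i\cdot Kf^j$ satisfy
\[
|K^{11}|\le|m_1/m_2|,\qquad |K^{1j}|,|K^{j1}|\le1,\qquad |K^{ij}|\le|m_2/m_1|\qquad(i,j\ge2).
\]
All $2\times2$ minors of $K$ therefore lie in $\cO$. Thus $Z^2$ has entries in $\cO$, and so does its traceless part $-J_0-\Delta$. This contradiction proves the claim.

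Now regard the independent entries of the $J_j$ as indeterminates over $\RR$. Let $\mathfrak a$ be the ideal generated by all the minors above. Apply the claim to the fraction field of the quotient by any prime containing $\mathfrak a$. It shows that the entries of $J_1,\dots,J_r$ lie in every such prime, hence in the radical of $\mathfrak a$. Finitely many minors suffice to express this, and they depend only on $N$. So $J_1=\dots=J_r=0$ once $k\ge k_0(N)$.

Finally, suppose that $J_i$, with $r<i<k$, is the first nonzero coefficient of $\Delta$. Then $\frac12(G_S+G_{-S})$ annihilates $W_0,\dots,W_{i-2}$ and sends $W_{i-1}$ to $S\times J_iS$. This contradicts Lemma~\ref{L3}.
\end{proof}

\section{The finite test}

\subsection{Continuation of an approximate Lax representation}

\begin{proposition}\label{P3}
An approximate LR with $J(\lambda)=J$ and length $k\ge r+3$ extends to an exact one.
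\end{proposition}

\begin{proof}
At each step, the condition that $Y$ has the form $S\times W$ is closed in $w$, and $W$ depends linearly on $Y$. So it suffices to construct the extension near each point of $M_*$.

\emph{Step 1: reduction of the source.} Near such a point the map $\pi=(W_0,\dots,W_{r-1})$ has constant rank. By Lemma~\ref{L3}, $W_r$ is a function of $\pi$. By (\ref{tri}), $G_S\pi$ is then a function of $\pi$, and it is linear in $S$ because $J(\lambda)$ is constant. So $G_S$ descends to the image manifold $M'$, where it defines vector fields $X_a$ that are linear in $a\in\RR^3$. All $W_j$, $j<k$, descend as well, by (\ref{tri}). We have $\dim M'\le N$, and a vector field on $M'$ that annihilates $W_0,\dots,W_{r-1}$ is zero.

\emph{Step 2: continuation with a variable spectral parameter.} For a scalar series $f=\sum_{j\ge0}f_j\lambda^{-j}$ on $M'$ and $\xi\in\fR$, put
\[
A_\xi=\Pi(\xi\times\cW+f\xi_\lambda).
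\]
We show by induction on $l\ge k$ that $\cW$ and $f$ can be chosen so that
\begin{equation}\label{ind}
X_a\cW-A_{Za}=\lambda^{1-l}Ta+O(\lambda^{-l}),\qquad X_af=\lambda^{2-l}g\cdot a+O(\lambda^{1-l}),
\end{equation}
with a matrix function $T$ and a vector function $g$. For $l=k$ take $f=0$. Adding $W_l\lambda^{-l}$ to $\cW$ and $f_{l-1}\lambda^{1-l}$ to $f$ changes $Ta$ by $-a\times W_l-f_{l-1}a$. So we can make $T$ symmetric and traceless. It remains to prove that then $T=0$ and $g=0$.

Call $E=X\cW-A_\xi$ the defect of a pair $(X,\xi)$. Let $(X',\xi')$ have defect $E'$. Since $\fR$ is a subalgebra, the pair $([X',X],\xi\times\xi')$ has defect
\begin{equation}\label{def}
\Pi\big(\xi\times E'-\xi'\times E+(X'f)\xi_\lambda-(Xf)\xi'_\lambda\big)+X'E-XE' .
\end{equation}
Write a given vector $c$ as $a\times b$. We have $a\times Tb+Ta\times b=-Tc$. So the pair $([X_b,X_a],\hat Zc)$ has defect
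\[
\lambda^{2-l}(-Tc+g\times c)+O(\lambda^{1-l}).
\]
Apply (\ref{def}) again, with this pair as $(X',\xi')$ and with $(X,\xi)=(X_c,Zc)$. Since $Zc\times\hat Zc=Z(c\times Jc)$, the field $X_*=[[X_b,X_a],X_c]-X_{c\times Jc}$ satisfies
\[
X_*\cW=\lambda^{3-l}\big(-2c\times Tc+|c|^2g-3(g\cdot c)c\big)+O(\lambda^{2-l}).
\]
As $l\ge r+3$, the field $X_*$ annihilates $W_0,\dots,W_{r-1}$. Hence $X_*=0$, and the bracket vanishes for all $c$. Its scalar product with $c$ gives $g=0$. Then $c\times Tc=0$ for all $c$, so $T=0$.

We obtain series with $X_a\cW=A_{Za}$, $X_af=0$ and $f=O(\lambda^{1-k})$. By (\ref{def}), every $A_\xi$, $\xi\in\fR$, is the derivative of $\cW$ along a vector field on $M'$.

\emph{Step 3: the spectral parameter is constant.} Fix a point of $M'$. By Step 2, the bilinear form
\[
B(\xi,\eta)=\langle A_\xi,\eta\rangle=\langle\xi\times\cW+f\xi_\lambda,\eta\rangle
\]
on $\fR$ has rank at most $N$. Put $q=1+\epsilon\zeta$ with $\epsilon\ne0$. For $\tau=0,1,\dots,N+1$,
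\[
B(q^\tau\xi,q^{N+1-\tau}\eta)=B(\xi,q^{N+1}\eta)+2\epsilon\tau\,\langle\lambda f\xi,q^N\eta\rangle .
\]
A minor of size $N+1$ of the right side is a polynomial in $\tau$ of degree at most $N+1$ with $N+2$ zeros. So its coefficient of $\tau^{N+1}$ vanishes. Thus $\langle\lambda f\xi,q^N\eta\rangle$ has rank at most $N$. Letting $\epsilon\to0$, the same holds for $C(\xi,\eta)=\langle\lambda f\xi,\eta\rangle$.

Suppose that $f=c\lambda^{-j}+\cdots$ with $c\ne0$. Take $\xi,\eta\in\fR$ with leading terms $\lambda^ia$ and $\lambda^{i'}b$. Then $C(\xi,\eta)$ is zero if $i+i'<j$, and equals $c\,a\cdot b$ if $i+i'=j$. So $C$ has rank at least $3(j-1)$. But $j\ge k-1\ge r+2$, which makes this greater than $N$. Hence $f=0$, and the LR is exact.
\end{proof}

\subsection{Proof of the theorems}

Put $n_0(N)=5+\max(k_0(N),r+3)$. Propositions \ref{P1}, \ref{P2} and \ref{P3} show that (i) implies (iii). Sec.~3.2 shows that (iii) implies (ii), and (ii) clearly implies (i). The remaining assertions of Theorem~\ref{T1} were proved in Secs.~3.2 and \ref{closure}.

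In Theorem~\ref{T2} we have $n-3\ge r+3$. So its first part follows from Propositions \ref{P1} and \ref{P3}.

For the second part let $k=\lfloor N/3\rfloor$. Take $w=(W_0,\dots,W_{k-1})\in\RR^{3k}$, and add $N-3k$ components with zero $x$-derivative. Put $J(\lambda)=J$ and
\[
F=S\times(JS+W_0),\qquad W_k=e_3+(e_1\cdot W_{k-1})e_2,\qquad \cW=\sum_{j\le k}W_j\lambda^{-j}.
\]
Define $G$ by requiring the coefficients of $\lambda^0,\dots,\lambda^{1-k}$ in (\ref{res}) to vanish. Then $R=Y\lambda^{-k}+\cdots$, so $\rho_2,\dots,\rho_k$ are conserved by (\ref{drho}).

At $w=0$ we have $DW_{k-1}=S\times e_3$ and $Y=DW_k=S_2e_2$. Since $Y\cdot S\ne0$, this approximate LR does not extend. Approximate LRs are unique, so (iii) fails. \qed

\section{Relation between self-consistent potentials and self-consistent sources}

\subsection{Squared eigenfunctions and the M-XCIX equation}

Suppose that $p$ has simple roots $\zeta_j$, possibly complex. Then (\ref{rec}) gives $P_k=\sum_j\zeta_j^kP^{(j)}$ and $Q_k=\sum_j\zeta_j^kQ^{(j)}$. Each pair $(P^{(j)},Q^{(j)})$ solves the last two equations of (\ref{one}) with $\zeta_0=\zeta_j$.

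If $\zeta_j$ is not an eigenvalue of $J$, put $A=(\zeta_j-J)^{1/2}$ and $\hat A=(\det A)A^{-1}$. The substitution
\[
P^{(j)}=A(\phi^++\phi^-),\qquad Q^{(j)}=\hat A(\phi^+-\phi^-)
\]
turns these equations into $\phi^\pm_x=\pm AS\times\phi^\pm$. If $\psi_x=\mp\frac i2(AS\cdot\boldsymbol\sigma)\psi$, then
\[
\phi^\pm\cdot\boldsymbol\sigma=\begin{pmatrix}\psi_1\psi_2&-\psi_1^2\\ \psi_2^2&-\psi_1\psi_2\end{pmatrix}
\]
is a solution, and every solution is a sum of two such squares. So the potentials are sums of squared eigenfunctions of Sklyanin's operator. Multiple roots of $p$, and roots at the eigenvalues of $J$, give the degenerate cases.

For $J=0$, the reduction $\zeta_0=4a^2$, $P=2W/a$, $Q=-2aP$ of (\ref{one}) is (\ref{xcix}). Several roots give the HFESCS with several sources of \cite{Myr}.

\subsection{The anisotropic equation with one potential}

\begin{corollary}
Let $A$ and $B$ be constant real $3\times3$ matrices, with $A$ invertible and $B\ne0$. The system
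\[
S_t=S\times(S_{xx}+JS+B\phi),\qquad \phi_x=AS\times\phi
\]
has conservation laws of arbitrarily high order if and only if $B$ is a multiple of $A^T$ and $A^TA+J$ is a scalar matrix.
\end{corollary}

\begin{proof}
Assume (iii). Then $P_0=B\phi$ and $DP_0=(\det A)BA^{-T}(S\times A^{-1}\phi)$. This is orthogonal to $S$ for all $S$ and $\phi$, so $B=\kappa A^T$. Hence $Q_0=\kappa(\det A)A^{-1}\phi$ and $DQ_0=A^TAS\times P_0$. The next equation of the chain is $(A^TA+J)S\times P_0=S\times P_1$. Its scalar product with $S$ shows that $A^TA+J$ is scalar. Conversely, under these conditions $P_0$ and $Q_0$ satisfy (\ref{one}).
\end{proof}

In particular, adding a nonzero anisotropy $J$ to the first equation of (\ref{xcix}) while keeping the second destroys integrability. By Theorem~\ref{T2}, none of the LLE densities of order 8 or more is then conserved.

\section{Conclusion}

We have found all systems (\ref{sys}) that possess a conservation law of high order. They are the Landau--Lifshitz equations with sources (\ref{lles}), (\ref{rec}), with the LR (\ref{lax}). The quadratic form of the anisotropy and the form of the sources both follow from that one conservation law. For the standard densities, the least order that guarantees integrability lies between $\lfloor N/3\rfloor+1$ and $\lfloor N/3\rfloor+7$ when $N\ge6$.

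We have not determined the best additive constant, and our proof gives no explicit value of $n_0(N)$ for arbitrary densities. The classification does not cover complex spins, or couplings $F,G$ that contain derivatives of $S$.

\end{document}
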